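\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ex}{{\bf E}}
\newcommand{\pr}{{\bf Pr}}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\bfrac}[2]{\brac{\frac{#1}{#2}}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}

\title{A short proof of the hitting time theorem for Hamilton cycles with a periodic pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frieze, P\'erez-Gim\'enez and Pra\l{}at showed that the random digraph process a.a.s.\ acquires a Hamilton cycle with a given nontrivial periodic orientation as soon as the vertex degrees permit one. We give a short proof that needs only Hall's theorem and elementary probability. A second moment argument over greedy matchings joins a spanning family of paths into one cycle in a single step, so no rotations, cycle merging or earlier Hamiltonicity results are used.
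\end{abstract}

\section{Introduction}

In random graph processes, low degrees are usually the last obstacle to a Hamilton cycle. Frieze~\cite{F1} proved this for consistently oriented cycles in the random digraph process, and Ferber and Long~\cite{FL} later studied cycles with other orientations. Frieze, P\'erez-Gim\'enez and Pra\l{}at~\cite{FPP} found the hitting time for every fixed nontrivial periodic orientation. Related work is collected in~\cite{F2}.

We know of two approaches to their result. The proof in~\cite{FPP} grows paths around the vertices of low degree and contracts them, while keeping track of the distribution of the unexposed arcs. It then invokes Walkup's matching theorem~\cite{W} and the theorem of Cooper and Frieze~\cite{CF} that the random 2-in, 2-out digraph is Hamiltonian. The latter does the work of producing a single cycle. Montgomery~\cite{M} handles much more general orientations by combining McDiarmid's coupling, connecting paths in expanders and P\'osa rotations.

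Here we give a self-contained proof. As in~\cite{FPP}, and before that in the work of Anastos and Frieze~\cite{AF} on colour patterns, we cover the vertices by paths made of matchings between consecutive sets. Our classification of low degree vertices, and the fact that they are far apart, also come from those two papers. The new ingredient is Lemma~\ref{lem:close}, which closes the paths into one cycle. It replaces the appeal to~\cite{CF}, and because it allows the paths to be chosen arbitrarily, it also removes the need for contractions and for the step-by-step exposure of arcs. It starts from the observation, familiar from Karp~\cite{K} and Frieze~\cite{F1}, that a symmetrically chosen matching yields a uniformly random permutation. Those papers, like~\cite{AF}, go on to merge the cycles of this permutation. We show that there are so many nearly independent matchings to choose from that one of them needs no merging.

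Section~\ref{defs} states the theorems. Section~\ref{idea} explains the method and proves the key lemma. Section~\ref{struct} contains routine estimates, and Section~\ref{cycles} builds the cycle.

\section{Definitions and Main Results}\label{defs}

\subsection{Random Digraphs}

List the $n(n-1)$ possible arcs on $[n]=\{1,\ldots,n\}$ in a uniformly random order, and let $\cD_{n,m}$ consist of the first $m$ of them. The sequence $(\cD_{n,m})_{m=0}^{n(n-1)}$ is the \emph{random digraph process}. A \emph{neighbour} of a vertex is an in-neighbour or an out-neighbour. Paths, trees and distances refer to the underlying undirected graph, and a \emph{2-cycle} is a pair of opposite arcs.

\subsection{Asymptotic Notation and Convention}

An event holds \emph{a.a.s.}\ if its probability tends to 1 as $n\to\infty$. Logarithms are natural, $n$ is assumed to be large, and implied constants may depend on the pattern. Besides the inequalities of Markov and Chebyshev, we use Chernoff's bound: if $Z$ is binomial with mean $\mu$ and $0<x\le\mu$, then
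\begin{equation}\label{eq:chernoff}
\pr(Z\le x)\le e^{-\mu}(e\mu/x)^x.
\end{equation}

\subsection{Patterns}

A \emph{pattern} is a sequence $\pi=(\pi_1,\ldots,\pi_k)\in\{\ra,\la\}^k$, indexed modulo $k$. It is \emph{primitive} unless it is obtained by repeating a shorter pattern. An arc from $u$ to $v$ gives the pair $(u,v)$ the orientation $\ra$ and the pair $(v,u)$ the orientation $\la$. For $k\mid n$, a \emph{$\pi$-Hamilton cycle} ($\pi$-HC) is a spanning cycle $v_1v_2\cdots v_nv_1$ in which every pair $(v_i,v_{i+1})$ has orientation $\pi_i$, where $v_{n+1}=v_1$.

\subsection{Results}

We prove both main theorems of~\cite{FPP}.

\begin{thm}\label{thm1}
Let $\pi=(\ra,\la)$ and let $n$ be even. A.a.s.\ the first digraph of the random digraph process in which every vertex has in-degree at least 2 or out-degree at least 2 contains a $\pi$-HC.
\end{thm}

\begin{thm}\label{thm2}
Let $\pi$ be a fixed primitive pattern of length $k\ge3$ and let $k\mid n$. A.a.s.\ the first digraph of the random digraph process in which every vertex has total degree at least 2 contains a $\pi$-HC.
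\end{thm}

The two theorems are proved together. Fix $\pi$ as in one of them, so that $k\ge2$, and call a vertex \emph{ready} if it meets the degree condition of that theorem. Both arrows occur in $\pi$, and a cyclic shift of $\pi$ does not change the problem, so we assume that $\pi_k={\ra}$.

A \emph{cherry} consists of two arcs joining a vertex $v$, its \emph{centre}, to two distinct \emph{leaves}. It \emph{fits at $j$} if the leaves can be named $a,b$ so that $(a,v)$ has orientation $\pi_{j-1}$ and $(v,b)$ has orientation $\pi_j$. It is \emph{fitting} if it fits at some $j$. By periodicity we may then take $3\le j\le k+2$.

\begin{remark}\label{rem:fit}
A cherry whose arcs both enter or both leave the centre is fitting, because both arrows occur in $\pi$. If $k\ge3$, then primitivity forces $\pi_{j-1}=\pi_j$ for some $j$, so every cherry is fitting. Consequently:
\begin{enumerate}[(a)]
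\item among any three neighbours of a vertex $v$, some two are the leaves of a fitting cherry centred at $v$;
\item a ready vertex that lies on no 2-cycle is the centre of a fitting cherry.
\end{enumerate}
\end{remark}

\section{Idea of the Proof}\label{idea}

Suppose that $N$ disjoint paths cover the vertex set. Of the $N!$ ways to match their last vertices to their first vertices, exactly $(N-1)!$ produce a single cycle. A uniformly random matching therefore succeeds with probability $1/N$.

To boost this probability, we reserve somewhat more than $N$ random arcs and extract a greedy matching from every subset of a suitable size. Two typical subsets share $o(N)$ arcs. Prescribing that many arcs of a random matching cannot raise its chance of success above $1/(N-o(N))$, and this is all that the second moment method needs. In the language of~\cite{BKS}, forming a single cycle is sensitive to noise.

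A greedy matching leaves a few vertices uncovered, so we cannot dictate its set $S$ of tails and its set $T$ of heads. We will therefore prepare, by Hall's theorem, a spanning family of paths from $T$ to $S$ for almost every pair $(S,T)$. In the following lemma these families are represented by bijections, which may be completely unrelated to each other.

\begin{lem}\label{lem:close}
Let $N\to\infty$ and $1/\log N\le\eps=o(1)$. Let $X,Y$ be disjoint sets with sizes between $(1+\eps)N$ and $2N$. Let $\cG$ consist of at least a $1-\eps$ fraction of the pairs $(S,T)$ with $S\subseteq X$, $T\subseteq Y$ and $|S|=|T|=N$. For each $(S,T)\in\cG$ fix a bijection $\phi_{S,T}:T\to S$. Call a perfect matching from $S$ to $T$ \emph{closing} if $(S,T)\in\cG$ and the matching forms a single cycle together with the arcs $y\ra\phi_{S,T}(y)$, $y\in T$.

Let $r=\lceil N/\eps^8\rceil$, and let $e_1,\ldots,e_r$ be independent uniformly random arcs from $X$ to $Y$. Then $\{e_1,\ldots,e_r\}$ contains a closing matching with probability $1-O(\eps)$.
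\end{lem}

\begin{proof}
Let $s=\lceil N/\eps^3\rceil$. For each $s$-subset $I$ of $[r]$, scan the arcs $e_i$, $i\in I$, in order of index, keep each arc that is disjoint from those kept before, and stop if $N$ arcs have been kept. Let $M_I$ be the resulting matching, and let $\cA_I$ be the event that it has size $N$ and is closing. Let $Z$ count the sets $I$ for which $\cA_I$ holds.

As long as fewer than $N$ arcs have been kept, at least $\eps N$ vertices on each side are uncovered, so the next arc is kept with probability at least $\eps^2/4$. With an unlimited supply of arcs, the scan would thus take at most $4N/\eps^2$ steps in expectation. By Markov's inequality, $\pr(|M_I|<N)\le4\eps$. The scanning rule commutes with permutations of $X$ and of $Y$, so all matchings of size $N$ are equally likely to be $M_I$. For $(S,T)\in\cG$, a $1/N$ fraction of the perfect matchings from $S$ to $T$ are closing. Hence
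\begin{equation}\label{eq:first}
\pr(\cA_I)\ge\frac{(1-4\eps)(1-\eps)}{N}\ge\frac{1-5\eps}{N}.
\end{equation}

Next we claim that
\begin{equation}\label{eq:second}
\pr(\cA_J\mid\cA_I)\le\frac{1}{N-|I\cap J|}\qquad\text{whenever } |I\cap J|<N.
\end{equation}
Condition on all the arcs $e_i$ with $i\in I$; these determine $\cA_I$. Let $Y_0$ be the set of heads of the arcs $e_i$ with $i\in I\cap J$. A permutation of $Y$ that fixes $Y_0$ pointwise preserves the conditional distribution of $(e_j)_{j\in J}$, and hence that of $M_J$. Put two matchings of size $N$ in the same class if they have the same set $S$ of tails, the same set $T$ of heads and the same arcs into $Y_0$. Two matchings in one class differ by a permutation of $T\setminus Y_0$, so they are equally likely to be $M_J$.

Consider a class with $(S,T)\in\cG$. Its members share $g\le|I\cap J|<N$ arcs into $Y_0$. If these arcs and the arcs $y\ra\phi_{S,T}(y)$ contain a cycle, then this cycle does not span $S\cup T$, and no member of the class is closing. Otherwise they form $N-g$ disjoint directed paths, and exactly a $1/(N-g)$ fraction of the class is closing. This proves~\eqref{eq:second}.

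Finally, fix $I$ and let $h=\lceil\eps N\rceil$. The fraction of the sets $J$ with $|I\cap J|\ge h$ is at most
\[
\binom sh\bfrac sr^h\le\bfrac{es^2}{hr}^h\le(3\eps)^h\le\frac{\eps}{N}.
\]
By~\eqref{eq:second}, the average of $\pr(\cA_J\mid\cA_I)$ over all $J$ is therefore at most $\frac1{(1-\eps)N}+\frac\eps N$. Together with~\eqref{eq:first}, this gives
\[
\frac{\ex Z^2}{(\ex Z)^2}\le\frac{(1-\eps)^{-1}+\eps}{1-5\eps}=1+O(\eps),
\]
and Chebyshev's inequality yields $\pr(Z=0)=O(\eps)$.
\end{proof}

\section{Structural Ingredients}\label{struct}

\subsection{Bins and clocks}

From now on, let
\[
K=3k,\qquad N=\lfloor n/K\rfloor,\qquad \eps=(\log n)^{-1/10},\qquad d=\left\lceil\frac{\log n}{\sqrt{\log\log n}}\right\rceil.
\]
Fix disjoint \emph{bins} $B_1,\ldots,B_K\subseteq[n]$, where $B_1$ and $B_K$ have size $\lfloor(1+2\eps)N\rfloor$ and the others have size $\lfloor N/2\rfloor$. The vertices outside the bins will later be used to even out set sizes.

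We run the process in continuous time. Each possible arc has an independent clock that rings at the points of a Poisson process of rate 1, and $\cD(t)$ consists of the arcs whose clocks have rung by time $t$. The arcs first appear in a uniformly random order, and each lies in $\cD(t)$ independently with probability $1-e^{-t}\le t$. Let $t_*$ be the first time at which all vertices are ready. We must show that a.a.s.\ $\cD_*=\cD(t_*)$ contains a $\pi$-HC. Set
\[
t_0=(1-2\eps)\frac{\log n}{2n},\qquad t_1=(1-\eps)\frac{\log n}{2n},\qquad t_2=(1+\eps)\frac{\log n}{2n},
\]
and write $\cD_i=\cD(t_i)$.

\subsection{Necessary conditions}

A rough estimate of the hitting time is enough.

\begin{lem}\label{lem:window}
A.a.s.\ $t_1<t_*\le t_2$.
\end{lem}

\begin{proof}
The expected number of isolated vertices in $\cD_1$ is $ne^{-2t_1(n-1)}\ge n^\eps\to\infty$. The probability that two given vertices are both isolated is $e^{2t_1}=1+o(1)$ times the product of the individual probabilities. By Chebyshev's inequality, a.a.s.\ $\cD_1$ has an isolated vertex. On the other hand, a vertex with three neighbours is ready, and the expected number of vertices with at most two neighbours in $\cD_2$ is at most
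\[
n\sum_{i=0}^2(2t_2n)^ie^{-2t_2(n-3)}=O(n^{-\eps}\log^2n)=o(1).\qedhere
\]
\end{proof}

\subsection{Useful properties}

We borrow the following terms from~\cite{FPP}, with different thresholds. A vertex is \emph{good} if, in $\cD_0$, it has at least $3d$ in-neighbours and at least $3d$ out-neighbours in every bin. Otherwise it is \emph{bad}. A bad vertex is \emph{dangerous} if it has fewer than $d$ neighbours in $\cD_0$.

\begin{lem}\label{lem:props}
A.a.s.\ the following hold.
\begin{enumerate}[{\bf H1:}]
\item There are at most $n^{1-1/(5K)}$ bad vertices.
\item In $\cD_2$, every vertex has fewer than $5K$ bad vertices within distance 2.
\item In $\cD_2$, no dangerous vertex lies on a 2-cycle or within distance 2 of another bad vertex.
\item For all disjoint vertex sets $A,A'$ of the same size $a\ge1$, the number of arcs of $\cD_0$ from $A$ to $A'$ is less than $da$ if $a\le\eps n$, and is positive if $a>\eps n$.
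\end{enumerate}
\end{lem}

\begin{proof}
Fix a set $R$ of $O(1)$ vertices and a vertex $v\in R$. If $v$ is bad, then in $\cD_0$ it has fewer than $3d$ in-neighbours or fewer than $3d$ out-neighbours in some $B_i\setminus R$. Each of these $2K$ counts is binomial with mean between $(1-o(1))\frac{\log n}{4K}$ and $\log n$. Since $d=o(\log n)$, this event has probability at most $n^{-1/(4K)+o(1)}$ by~\eqref{eq:chernoff}. If $v$ is dangerous, then it has fewer than $d$ neighbours outside $R$. This count has mean $(1+o(1))\log n$, so that event has probability at most $n^{-1+o(1)}$. Both events depend only on the arcs between $v$ and $[n]\setminus R$. They are therefore independent for different $v\in R$, and independent of the arcs inside $R$.

Taking $R=\{v\}$ and applying Markov's inequality gives {\bf H1}. For fixed $\ell$, the expected number of $\ell$-vertex trees in $\cD_2$ is $O(n^\ell t_2^{\ell-1})=n^{1+o(1)}$. If {\bf H2} fails, then some tree on at most $10K+1$ vertices contains $5K$ bad vertices. Taking $R$ to be the vertex set of the tree, we bound the probability of this by $n^{1-5/4+o(1)}$. In the same way, the expected number of paths of length 1 or 2 from a dangerous vertex to a bad vertex is at most $n^{1-1-1/(4K)+o(1)}$, and the expected number of 2-cycles through a dangerous vertex is at most $n^2t_2^2\cdot n^{-1+o(1)}$. Both tend to 0, which gives {\bf H3}.

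The probability that {\bf H4} fails for some $a>\eps n$ is at most $4^ne^{-t_0\eps^2n^2}=o(1)$. For $a\le\eps n$ we have $eat_0/d\le 2(a/n)\sqrt{\log\log n}\le(a/n)^{1/2}$. So the probability of failure in this range is at most
\[
\sum_{1\le a\le\eps n}\binom na^2\binom{a^2}{da}t_0^{da}
\le\sum_{1\le a\le\eps n}\brac{\bfrac{en}a^2\bfrac{eat_0}d^d}^a
\le\sum_{a\ge1}\brac{e^2\eps^{d/2-2}}^a=o(1).\qedhere
\]
\end{proof}

These properties have two deterministic consequences. The first is the usual verification of Hall's condition, in the manner of Erd\H{o}s and R\'enyi~\cite{ER}.

\begin{lem}\label{lem:hall}
Assume {\bf H4}. Let $U,U'$ be disjoint sets of the same size such that, in $\cD_0$, each vertex of $U$ has at least $d$ out-neighbours in $U'$ and each vertex of $U'$ has at least $d$ in-neighbours in $U$. Then $\cD_0$ contains a perfect matching directed from $U$ to $U'$.
\end{lem}

\begin{proof}
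If not, Hall's theorem gives nonempty sets $A\subseteq U$ and $A'\subseteq U'$ with $|A|+|A'|=|U|+1$ and no arc from $A$ to $A'$. By {\bf H4}, one of them has size at most $\eps n$. The two cases are symmetric, so suppose it is $A$. At least $d|A|$ arcs go from $A$ to $U'\setminus A'$, which has size $|A|-1$. Adding one vertex of $A'$ to the latter set contradicts {\bf H4}.
\end{proof}

A \emph{cover} is a family of vertex-disjoint fitting cherries in $\cD_*$ whose centres are exactly the bad vertices, such that every vertex has at most $15K$ of its $\cD_0$-neighbours on these cherries.

\begin{lem}\label{lem:cover}
If $t_1<t_*\le t_2$ and {\bf H2} and {\bf H3} hold, then there is a cover.
\end{lem}

\begin{proof}
We treat the bad vertices one at a time, always choosing good leaves. When we reach $v$, call a neighbour of $v$ in $\cD_*$ \emph{blocked} if it is bad or is a leaf of an earlier cherry. A blocked neighbour is either a bad vertex $w\ne v$ within distance 2 of $v$ in $\cD_2$, or one of the two leaves chosen for such a $w$.

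If $v$ is dangerous, then by {\bf H3} it has no blocked neighbour and lies on no 2-cycle. As $v$ is ready in $\cD_*$, Remark~\ref{rem:fit}(b) supplies its cherry. Otherwise, by {\bf H2}, at least $d-15K\ge3$ neighbours of $v$ are not blocked, and Remark~\ref{rem:fit}(a) applies.

Finally, if a cherry contains a $\cD_0$-neighbour of a vertex $u$, then its centre is within distance 2 of $u$ in $\cD_2$. By {\bf H2} there are fewer than $5K$ such cherries.
\end{proof}

\section{Cycle Construction}\label{cycles}

We now prove Theorems~\ref{thm1} and~\ref{thm2}. Let $\cE$ be the event that $t_*>t_1$, that {\bf H1} and {\bf H4} hold, and that a cover exists. By Lemmas~\ref{lem:window}, \ref{lem:props} and~\ref{lem:cover}, $\cE$ holds a.a.s.

Expose $\cD_0$, which identifies the bad vertices, and then expose the entire clock of every arc with a bad end. This information determines whether $\cE$ holds. Indeed, good vertices are ready at time $t_0$, so $t_*>t_1$ exactly when some bad vertex is not ready at time $t_1$. In that case $t_*$ is the time at which the last bad vertex becomes ready, so we know all arcs of $\cD_*$ that a cover could use.

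We condition on any outcome of this exposure for which $\cE$ holds, and we fix a cover. After time $t_0$, the clocks of the arcs between good vertices are still independent Poisson processes. They are not used until Step~4.

\paragraph{Step 1 -- divisibility:}
Let $q=n-KN$, so that $q\in\{0,k,2k\}$. Choose a path $Q=u_2u_3\cdots u_{q+3}$ in $\cD_0$ that avoids the cover and in which each $(u_i,u_{i+1})$ has orientation $\pi_i$. This can be done greedily: $Q$ has $q+2\le K$ vertices, and every vertex off the cover is good and has at most $15K$ neighbours on the cover. Since $k\mid q$, the path $Q$ can stand in for a single edge in position 2 of the pattern, and this will use up its $q$ interior vertices.

Let $W$ be the set of vertices on the cover or on $Q$. It contains all bad vertices, and $|W|=o(\eps N)$ by {\bf H1}. Each vertex has at most $16K\le d$ of its $\cD_0$-neighbours in $W$. Thus, in $\cD_0$,
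\begin{equation}\label{eq:deg}
\text{each good vertex has at least $2d$ in- and $2d$ out-neighbours in each $B_i\setminus W$.}
\end{equation}

\paragraph{Step 2 -- choosing the endpoints:}
Let $X=B_K\setminus W$ and $Y=B_1\setminus W$. Both sets have size between $(1+\eps)N$ and $(1+2\eps)N$. Let $\cG$ consist of the pairs of $N$-sets $S\subseteq X$, $T\subseteq Y$ such that, in $\cD_0$, every good vertex has at least $d$ in-neighbours and at least $d$ out-neighbours in each of $S$ and $T$.

A uniformly random $N$-subset of $X$ or of $Y$ misses $d$ given vertices of that set with probability at most $(2\eps)^d$. Hence it contains fewer than $d$ out of $2d$ given vertices with probability at most $\binom{2d}d(2\eps)^d\le(8\eps)^d$. By~\eqref{eq:deg}, the fraction of pairs outside $\cG$ is at most $4n(8\eps)^d$. This is less than $\eps$, since $d\log(1/\eps)\ge\frac1{10}\log n\sqrt{\log\log n}$.

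\paragraph{Step 3 -- spanning path collections:}
Fix $(S,T)\in\cG$. We arrange the $KN$ vertices outside the interior of $Q$ in layers $V_1,\ldots,V_K$ of size $N$, as follows.
\begin{itemize}
\item Set $V_1=T$ and $V_K=S$, and put $B_i\setminus W$ into $V_i$ for $1<i<K$.
\item For each cherry of the cover, choose $3\le j\le k+2$ at which it fits, and put its vertices $a,v,b$ into $V_{j-1},V_j,V_{j+1}$, respectively. Note that $1<j-1$ and $j+1<K$.
\item Put $u_2$ into $V_2$ and $u_{q+3}$ into $V_3$.
\item Each of $V_2,\ldots,V_{K-1}$ now has at most $N/2+|W|\le N$ vertices. Fill these layers to size $N$ with the remaining vertices, in any way.
\end{itemize}

Let $1\le i<K$. Some vertices of $V_i$ are already linked to vertices of $V_{i+1}$, by arcs of the cover or, if $i=2$, by $Q$. These links are vertex-disjoint, so removing their ends leaves sets $U\subseteq V_i$ and $U'\subseteq V_{i+1}$ of equal size. All vertices of $U\cup U'$ are good, because a bad vertex is linked by its cherry to both adjacent layers. Only vertices of $W$ were removed, so $U$ contains $B_i\setminus W$ (or $T$, if $i=1$) and $U'$ contains $B_{i+1}\setminus W$ (or $S$, if $i=K-1$). By~\eqref{eq:deg} and the definition of $\cG$, Lemma~\ref{lem:hall} applies to both $(U,U')$ and $(U',U)$. Take a perfect matching directed from $U$ to $U'$ if $\pi_i={\ra}$, and from $U'$ to $U$ otherwise.

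The links and the $K-1$ matchings form $N$ disjoint paths in $\cD_*$ that cover $[n]$. Each starts in $T$, ends in $S$, has $K$ or $K+q$ vertices, and has successive orientations $\pi_1,\pi_2,\ldots$. Let $\phi_{S,T}$ map the first vertex of each path to its last vertex. All these choices depend only on the exposed information.

\paragraph{Step 4 -- closing the cycle:}
All vertices of $X\cup Y$ are good. List the rings after time $t_0$ of the clocks of the arcs from $X$ to $Y$ in chronological order. The corresponding arcs $e_1,e_2,\ldots$ are independent and uniformly distributed. As $\log n=\eps^{-10}$, the number of these rings up to time $t_1$ is Poisson with mean
\[
|X||Y|(t_1-t_0)\ge N^2\cdot\frac{\eps\log n}{2n}=\Omega(N/\eps^9).
\]
So a.a.s.\ the first $r=\lceil N/\eps^8\rceil$ of these arcs lie in $\cD_1\subseteq\cD_*$. By Lemma~\ref{lem:close}, a.a.s.\ they contain a closing matching from $S$ to $T$ for some $(S,T)\in\cG$.

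This matching joins the paths built for $(S,T)$ in Step~3 into one Hamilton cycle of $\cD_*$. The number of vertices of each path is a multiple of $k$, and each joining arc has orientation ${\ra}=\pi_k$. The cycle is therefore a $\pi$-HC, and Theorems~\ref{thm1} and~\ref{thm2} follow. \qed

\section{Final Comments}

Lemma~\ref{lem:close} makes no reference to the pattern or to the origin of the paths. It may therefore be useful in other Hamiltonicity problems where spanning path collections are easy to find and rotations are awkward. The rest of the argument does rely on periodicity, which allows the paths to be joined in any order. It does not recover the results of Montgomery~\cite{M} on arbitrary orientations, and we do not know whether they have a comparably short proof.

\end{document}
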